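\documentclass[reqno,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\bt}{{\boldsymbol\tau}}

\title{A replica proof of the free energy fluctuations of generalized bipartite Sherrington--Kirkpatrick models and generalized Hopfield models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
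Choo and Lee recently proved Gaussian fluctuations for the high temperature free energy of generalized Hopfield and bipartite Sherrington--Kirkpatrick models, and for the log likelihood ratio of spiked rectangular matrices. We give a short proof of these theorems in their full generality, with no graph expansion and no cycle counting. It rests on one computation, that of the joint moments of the partition function at several complex temperatures. Near infinite temperature these moments identify the law of the Taylor coefficients, and the second moment then carries the conclusion to the whole high temperature regime.
\end{abstract}

\section{Introduction}\label{sec:intro}

At high temperature, the logarithm of the partition function of the Sherrington--Kirkpatrick (SK) model \cite{SK} differs from an explicit constant by an asymptotically Gaussian term of order one. Aizenman, Lebowitz, and Ruelle \cite{ALR} proved this by expanding the partition function over graphs and isolating the cycles. The same phenomenon occurs in the Hopfield model of associative memory \cite{Hop}, where the couplings are built from $M$ random patterns on $N$ sites.

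Our subject is the generalized Hopfield model, with partition function
\begin{equation}\label{eq:hopfield}
 \hat Z_{M,N}(\beta)=\E_{\bt}\exp\left(\sum_{a=1}^M\psi\left(\beta\sum_{\alpha=1}^N J_{a\alpha}\frac{\tau_\alpha}{\|\bt\|}\right)\right),\qquad \psi(t)=\log\E e^{t\sigma_1}.
\end{equation}
Here $J$ is the matrix of patterns, $\bt\in\R^N$ is the visible spin, and $\bs\in\R^M$ is a hidden spin that has been integrated out, as in a restricted Boltzmann machine \cite{BGST}. Choo and Lee \cite{CL} found the limiting free energy of \eqref{eq:hopfield} and its Gaussian fluctuations for a large class of patterns and spins. Their proof adapts the multigraph expansion of \cite{CHL}. It treats edges of multiplicity up to four in successive stages, proves cutoff estimates for large graphs, compares the priors with the Rademacher prior, and ends with a central limit theorem for cycles.

\subsection{Main contributions}

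We prove the theorems of \cite{CL} by a different and much shorter argument. After a normalization, multiply the inverse temperature by a complex number $z$ and call the resulting partition function $F_N(z)$. Averaging a product of $r$ such functions over the disorder leaves an expectation over $r$ independent spin configurations, or replicas. The classical central limit theorem for their overlaps gives
\begin{equation}\label{eq:intro-replica}
 \E\prod_{i=1}^rF_N(z_i)\to\exp\left(\mu\sum_iz_i^4+\sum_{i<j}v(z_iz_j)\right),
\end{equation}
with an explicit constant $\mu$ and an explicit function $v$. The right side is $\E\prod_ie^{G(z_i)}$ for a Gaussian power series $G$.

One cannot simply put $z_i=1$ and invoke the method of moments. We have \eqref{eq:intro-replica} only on a domain that shrinks as $r$ grows, and the lognormal law is not determined by its moments \cite{Hey}. Both obstacles disappear if we look at Taylor coefficients.
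\begin{itemize}
\item For every $r$, an arbitrarily small neighborhood of the origin suffices to recover the mixed moments of order $r$ of the coefficients of $F_N$. The coefficients of $\log F_N$ are polynomials in those of $F_N$, so their moments converge to Gaussian moments, which do determine the law.
\item For $r=2$, the domain contains a bidisc of radius larger than one. This makes the tail of the Taylor series of $F_N$ at $z=1$ uniformly small.
\end{itemize}
Hence $F_N(1)$ converges in law to $e^{G(1)}$. This argument occupies Section \ref{sec:prop-proof}. The only limit theorems it uses are the law of large numbers, the central limit theorem for i.i.d.\ vectors, and the method of moments for a Gaussian limit.

\subsection{Main results}

Throughout, $M/N\to d_0\in(0,\infty)$. The arrays $J\in\R^{M\times N}$, $\bs\in\R^M$, and $\bt\in\R^N$ are independent. Each has i.i.d.\ entries, whose law is symmetric, has variance one and finite moments of all orders, and does not depend on $N$. We call such a law for the spins a \emph{prior}, and set
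\[
 x_4=\E J_{11}^4,\quad m_4=\E\sigma_1^4,\quad n_4=\E\tau_1^4,\quad \ell_\sigma=\frac{\|\bs\|}{\sqrt M},\quad \ell_\tau=\frac{\|\bt\|}{\sqrt N}.
\]
A quotient with a vanishing norm in its denominator is read as zero. The arrow $\Rightarrow$ denotes convergence in law, and $o_\Pp(1)$ is a term tending to zero in probability.

\begin{defn}
A real random variable $Y$ is \emph{strictly sub-Gaussian} if $\E e^{tY}\le e^{t^2/2}$ for all $t\in\R$. It is of \emph{Lee--Yang type} if it is symmetric, $\E e^{cY^2}<\infty$ for some $c>0$, and all zeros of $z\mapsto\E e^{zY}$ are purely imaginary.
\end{defn}

The limiting mean and variance of the free energy are given by
\begin{equation}\label{eq:mV}
\begin{split}
 m_F(\lambda,m)&=\frac14\log(1-\lambda^2)+\frac{\lambda^2}{24}(x_4-3)(mn_4-3),\\
 V_F(\lambda)&=-\frac12\log(1-\lambda^2)+\frac{\lambda^2}4(x_4-3).
\end{split}
\end{equation}
The main theorem is the following result, which is Theorem 1.3 of \cite{CL}.

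\begin{thm}\label{thm:hopfield}
Let $J_{11}$ and $\tau_1$ be strictly sub-Gaussian, and let $\sigma_1$ be of Lee--Yang type. Let $\beta>0$ be such that $\Lambda(t)=\log\E e^{t\sigma_1^2}$ is finite near $t=\beta^2/2$, and put
\[
 s^2=\Lambda'(\beta^2/2),\qquad m_4'=s^{-4}\Lambda''(\beta^2/2)+1,\qquad \lambda=\sqrt{d_0}\,\beta^2s^2.
\]
If $\lambda<1$, then $N^{-1}\log\hat Z_{M,N}(\beta)\to d_0\Lambda(\beta^2/2)$ in probability, and
\[
 \log\hat Z_{M,N}(\beta)-M\Lambda(\beta^2/2)\Rightarrow\mathcal N\big(m_F(\lambda,m_4'),V_F(\lambda)\big).
\]
\end{thm}

A Gaussian hidden spin gives the usual quadratic Hopfield model, with $\Lambda(t)=-\frac12\log(1-2t)$ and $m_4'=3$. The condition $\lambda<1$ then reads $\beta<(1+\sqrt{d_0})^{-1/2}$.

For $\epsilon\in\{0,1\}$, the generalized bipartite SK model has partition function
\begin{equation}\label{eq:bsk}
 Z_{M,N}(\beta,\epsilon)=\E_{\bs,\bt}\exp\left(\beta\sum_{a,\alpha}J_{a\alpha}\frac{\sigma_a\tau_\alpha}{\ell_\sigma^{\epsilon}\|\bt\|}\right).
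\end{equation}
Integrating out $\bs$ shows that $Z_{M,N}(\beta,0)=\hat Z_{M,N}(\beta)$, so Theorem \ref{thm:hopfield} is also Theorem 1.5 of \cite{CL}. The case of a normalized hidden spin is their Theorem 1.6.

\begin{thm}\label{thm:normalized}
Let $J_{11}$, $\sigma_1$, and $\tau_1$ be strictly sub-Gaussian, and let $\lambda=\sqrt{d_0}\,\beta^2\in(0,1)$. Then $N^{-1}\log Z_{M,N}(\beta,1)\to d_0\beta^2/2$ in probability, and
\[
 \log Z_{M,N}(\beta,1)-M\beta^2/2\Rightarrow\mathcal N\big(m_F(\lambda,m_4),V_F(\lambda)\big).
\]
\end{thm}

The last result concerns the detection of a rank-one signal in a rectangular noise matrix.

\begin{assum}\label{assum:density}
The variables $X_{a\alpha}$ are i.i.d., independent of the spins, and have a smooth, positive, even density $p$. For $k=1,2,3$, all moments of $p^{(k)}(X_{11})/p(X_{11})$ are finite.
\end{assum}

This follows from the hypotheses of \cite{CL}, where $p^{(k)}/p$ is polynomially bounded (Assumption 1.10) and the noise has all moments. The latter requirement is not repeated in their Theorem 1.11, but it is part of their Definition 2.1 and is used in their proof. For $w>0$ and $\epsilon_u,\epsilon_v\in\{0,1\}$, the likelihood ratio under the null hypothesis is
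\begin{equation}\label{eq:LR}
 \mathcal L=\E_{\bs,\bt}\prod_{a,\alpha}\frac{p(X_{a\alpha}-t_{a\alpha})}{p(X_{a\alpha})},\qquad t_{a\alpha}=\sqrt{\frac wM}\,\frac{\sigma_a\tau_\alpha}{\ell_\sigma^{\epsilon_u}\ell_\tau^{\epsilon_v}}.
\end{equation}

\begin{thm}\label{thm:LR}
Suppose that Assumption \ref{assum:density} holds and that $\sigma_1$ and $\tau_1$ are strictly sub-Gaussian. Put $F_p=\int(p')^2/p$ and $G_p=\int(p'')^2/p$. If $wF_p<\sqrt{d_0}$, then $\log\mathcal L\Rightarrow\mathcal N(-\rho_L,2\rho_L)$, where
\[
 \rho_L=-\frac14\log\left(1-\frac{w^2F_p^2}{d_0}\right)-\frac{w^2}{8d_0}(2F_p^2-G_p).
\]
\end{thm}

\subsection{Related works}

The theorems proved here are due to Choo and Lee \cite{CL}. We also take from their paper the overlap condition, the quadratic tilt of the hidden prior, the use of the Lee--Yang class, and the plan of deriving both models from one proposition. No result of \cite{CL} or \cite{CHL} is used.

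Graph expansions in the manner of \cite{ALR} were applied to the classical Hopfield model in \cite{ST}. The martingale method of Comets and Neveu \cite{CN} was extended to that model in \cite{CKT}. Another route is small subgraph conditioning \cite{Jan}, used by Banerjee and Ma \cite{BM} for spiked rectangular matrices with Gaussian noise and by Dey and Kang \cite{DK} for the Potts spin glass with general disorder. It needs the limit of the second moment, together with central limit theorems for cycle statistics under both the original and a planted law. We keep the second moment computation, allow $r$ replicas in it, and need nothing about cycles.

Evaluating a conditioned second moment through the overlap central limit theorem and uniform integrability is standard; see \cite{PWBM} and \cite[Lemma 4.4]{CL}. Integer moments of a Hopfield partition function at real temperature were studied by Barra and Guerra \cite{BG}. Second moments at complex temperature were used in \cite{BHLLR} to locate the zeros of spin glass partition functions.

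The closest precedent for our last step is the work of Bordenave, Chafa\"i, and Garc\'ia-Zelada \cite{BCG} on characteristic polynomials, which builds on \cite{Shi}. They combine a second moment bound for a random analytic function with convergence of its Taylor coefficients, and they use the polynomial correspondence between the coefficients of a series and those of its logarithm. We borrow both ideas. They find the law of the coefficients by counting cycles, whereas we read it from \eqref{eq:intro-replica}. We have not seen this use of replicas elsewhere.

\subsection{Organization of the paper}

Section \ref{sec:general} states the theorems for general priors, and the proposition behind them. Section \ref{sec:thm-proof} deduces the theorems from the proposition, which is proved in Section \ref{sec:prop-proof}. Section \ref{sec:technical} proves two known facts about priors, for completeness.

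\subsection{Statement on AI use}

This paper, including its proofs, was produced by an AI system (Claude). It has not been refereed.

\section{General results}\label{sec:general}

Let $(\bs',\bt')$ be an independent copy of $(\bs,\bt)$, and define the rescaled overlaps
\[
 S=\langle\bs,\bs'\rangle/\sqrt M,\qquad T=\langle\bt,\bt'\rangle/\sqrt N.
\]

\begin{cond}\label{cond:prior}
A constant $w_c>0$ is \emph{admissible} for a pair of priors if there are sets $\Omega_N\subset\R^M\times\R^N$, invariant under $(\bs,\bt)\mapsto(-\bs,\bt)$, such that $\Pp((\bs,\bt)\in\Omega_N)\to1$ and
\begin{equation}\label{eq:overlap}
 \E\big[\one_{\Omega_N}(\bs,\bt)\one_{\Omega_N}(\bs',\bt')e^{w_cST}\big]=O(1).
\end{equation}
\end{cond}

This is Condition 2.5 of \cite{CL}, with less symmetry required of $\Omega_N$. Their Condition 2.4 asks for the analogous bounds on $e^{w^uS^2/2}$ and $e^{w^vT^2/2}$ separately. It makes $\sqrt{w^uw^v}$ admissible, because $2\sqrt{w^uw^v}\,ST\le w^uS^2+w^vT^2$.

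We record two consequences of Condition \ref{cond:prior}. First, by the symmetry of $\Omega_N$, \eqref{eq:overlap} also holds with $|ST|$ in place of $ST$. Second, $w_c<1$. Indeed, $(S,T)$ converges in law to a pair $(\xi,\eta)$ of independent standard Gaussians, so Fatou's lemma gives $\E e^{w_c^2\xi^2/2}=\E e^{w_c\xi\eta}<\infty$.

\subsection{Free energy of the bipartite and Hopfield models}

If $\epsilon=0$, let $\Lambda$, $s$, and $m_4'$ be as in Theorem \ref{thm:hopfield}, and assume that $\Lambda$ is finite near $\beta^2/2$. Reweight the law of $\sigma_1$ by the density $e^{\beta^2x^2/2-\Lambda(\beta^2/2)}$. The new law is symmetric, has all moments, and has variance $s^2$. The \emph{tilted prior} is the law of $\sigma_1/s$ after this reweighting, and its fourth moment is $m_4'$. If $\epsilon=1$, put $\Lambda(t)=t$, $s=1$, and $m_4'=m_4$, and let the tilted prior be the original one.

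\begin{thm}\label{thm:free-energy}
Let $J_{11}$ be strictly sub-Gaussian, and let $w_c$ be admissible for the tilted prior and the prior of $\bt$. If $\lambda=\sqrt{d_0}\,\beta^2s^2\in(0,w_c)$, then $N^{-1}\log Z_{M,N}(\beta,\epsilon)\to d_0\Lambda(\beta^2/2)$ in probability, and
\[
 \log Z_{M,N}(\beta,\epsilon)-M\Lambda(\beta^2/2)\Rightarrow\mathcal N\big(m_F(\lambda,m_4'),V_F(\lambda)\big).
\]
\end{thm}

This contains Theorem 2.9 of \cite{CL} and its corollaries for Hopfield models.

\subsection{Log likelihood ratio in the spiked rectangular model}

The next statement contains Theorem 2.21 of \cite{CL}.

\begin{thm}\label{thm:LR-general}
Suppose that Assumption \ref{assum:density} holds and that $w_c$ is admissible for the priors of $\bs$ and $\bt$. If $wF_p<w_c\sqrt{d_0}$, then $\log\mathcal L\Rightarrow\mathcal N(-\rho_L,2\rho_L)$.
\end{thm}

\subsection{Universal result}

We write $e=(a,\alpha)$ for a matrix index. Let $X$ be a symmetric real random variable, and let $X_e$ be i.i.d.\ copies of it, independent of the spins.

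\begin{assum}\label{assum:weight}
The measurable function $f:\R^2\to[0,\infty)$ has the following properties.
\begin{enumerate}
\item[(a)] $f(x,0)=1$, $f(-x,-t)=f(x,t)$, and $\E f(X,t)\le1$ for all real $x$ and $t$.
\item[(b)] For some $\delta>0$, each $f(x,\cdot)$ extends holomorphically from $(-\delta,\delta)$ to the disc $|t|<\delta$, and $\sup_{|t|<\delta}|f(X,t)|$ has finite moments of all orders.
\item[(c)] $\E f(X,t)=1+\kappa t^4+O(t^6)$ for some constant $\kappa$.
\end{enumerate}
We write $f(X,t)=1+At+Bt^2+\cdots$ and put $\gamma_1=\E A^2$ and $\gamma_2=\E B^2$.
\end{assum}

\begin{prop}\label{prop:general}
Suppose that Assumption \ref{assum:weight} holds and that $w_c$ is admissible for the priors of $\bs$ and $\bt$. Let $\theta_N$ be a real function of $(\bs,\bt)$ that converges in probability to a constant $\theta>0$, and set
\[
 t_{a\alpha}=\frac{\theta_N\sigma_a\tau_\alpha}{(MN)^{1/4}},\qquad Z_N=\E_{\bs,\bt}\prod_ef(X_e,t_e).
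\]
If $\lambda=\gamma_1\theta^2<w_c$, then $Z_N\Rightarrow e^Y$ with $Y\sim\mathcal N(\mu-V/2,V)$, where
\[
 \mu=\kappa\theta^4m_4n_4,\qquad V=-\frac12\log(1-\lambda^2)-\frac{\lambda^2}2+\gamma_2\theta^4.
\]
\end{prop}

Since $e^Y>0$, any positive random variable of the form $Z_N+o_\Pp(1)$ has a logarithm that converges in law to $Y$. We also note that, by the law of large numbers,
\begin{equation}\label{eq:sixth}
 N\sum_et_e^6=\theta_N^6\sqrt{\frac NM}\left(\frac1M\sum_a\sigma_a^6\right)\left(\frac1N\sum_\alpha\tau_\alpha^6\right)
\end{equation}
converges in probability to a finite constant.

\section{Proof of main results}\label{sec:thm-proof}

\begin{proof}[Proof of Theorems \ref{thm:hopfield}, \ref{thm:normalized}, and \ref{thm:LR}]
For two strictly sub-Gaussian priors, every $w_c<1$ is admissible by Lemma \ref{lem:subgaussian}. In Theorem \ref{thm:hopfield}, the tilted prior is strictly sub-Gaussian by Lemma \ref{lem:LY}. The three theorems are therefore cases of Theorems \ref{thm:free-energy} and \ref{thm:LR-general}.
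\end{proof}

\subsection{Proof of Theorem \ref{thm:free-energy}}

Let $t_e$ be the coefficient of $J_e$ in the exponent of \eqref{eq:bsk}. Put $Q=\|\bs\|^2$ if $\epsilon=0$, and $Q=M$ if $\epsilon=1$. Let $\hat\E$ be the expectation over the spins after reweighting their law by the density $e^{\beta^2Q/2-M\Lambda(\beta^2/2)}$. Under $\hat\E$, the vector $\hat\bs=\bs/s$ has i.i.d.\ entries drawn from the tilted prior, and $\bt$ is independent of it and keeps its law. We have
\[
 e^{-M\Lambda(\beta^2/2)}Z_{M,N}(\beta,\epsilon)=\hat\E\exp\left(\sum_eJ_et_e-\frac{\beta^2Q}2\right).
\]
Unless a norm in the denominator of $t_e$ vanishes, $\sum_et_e^2=\beta^2Q$, and the integrand equals $\prod_ef(J_e,t_e)$ with
\[
 f(x,t)=e^{tx-t^2/2}.
\]
The exceptional event has probability $o(1)$, and on it all $t_e$ vanish and both expressions lie in $[0,1]$. Hence
\[
 e^{-M\Lambda(\beta^2/2)}Z_{M,N}(\beta,\epsilon)=\hat\E\prod_ef(J_e,t_e)+o(1).
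\]

Strict sub-Gaussianity of $X=J_{11}$ gives the inequality in Assumption \ref{assum:weight}(a) and the moments in (b). Expanding $f$, we find (c) and
\[
 A=X,\qquad B=\frac{X^2-1}2,\qquad \gamma_1=1,\qquad\gamma_2=\frac{x_4-1}4,\qquad\kappa=\frac{x_4-3}{24}.
\]
Moreover, $t_{a\alpha}=\theta_N\hat\sigma_a\tau_\alpha/(MN)^{1/4}$ with $\theta_N=\beta s(M/N)^{1/4}/(\ell_\sigma^\epsilon\ell_\tau)$, which tends to $\theta=\beta sd_0^{1/4}$ in probability. Proposition \ref{prop:general} thus applies to $(\hat\bs,\bt)$ with $\lambda=\theta^2$. It gives $V=V_F(\lambda)$ and $\mu=\lambda^2(x_4-3)m_4'n_4/24$, so $\mu-V/2=m_F(\lambda,m_4')$. This proves the convergence in law, and division by $N$ gives the limiting free energy. \qed

\subsection{Proof of Theorem \ref{thm:LR-general}}

The ratio $p(x-t)/p(x)$ need not be analytic in $t$, so we first replace it by an analytic weight. The error is controlled by the usual Hellinger estimate for product measures.

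Let $q=\sqrt p$, and let $\|\cdot\|_2$ be the $L^2$ norm for Lebesgue measure. For $k\le3$, the ratio $q^{(k)}/q$ is a polynomial in $p'/p$, $p''/p$, and $p'''/p$. It therefore has all moments under $p$, and in particular $\|q^{(k)}\|_2<\infty$. Put $q_t=q-tq'+t^2q''/2$. Taylor's formula, the evenness of $q$, and the identity $\int qq''=-\|q'\|_2^2$ give
\[
 \|q(\cdot-t)-q_t\|_2\le\frac{|t|^3}6\|q'''\|_2,\qquad\|q_t\|_2^2=1+\frac{t^4}4\|q''\|_2^2.
\]
Since $\|q(\cdot-t)\|_2=1$, normalizing $q_t$ at most doubles the error. Thus $h_t=q_t/\|q_t\|_2$ satisfies $\|q(\cdot-t)-h_t\|_2\le C|t|^3$ for all real $t$. Define
\[
 f(x,t)=\frac{h_t(x)^2}{p(x)}=\frac{\big(1-tq'(x)/q(x)+t^2q''(x)/(2q(x))\big)^2}{1+t^4\|q''\|_2^2/4}.
\]
This weight satisfies Assumption \ref{assum:weight}, with $\E f(X,t)=1$, $A=-p'(X)/p(X)$, and $B=p''(X)/(2p(X))$. So $\kappa=0$, $\gamma_1=F_p$, and $\gamma_2=G_p/4$. The numbers $t_e$ in \eqref{eq:LR} have the form required in Proposition \ref{prop:general}, with $\theta^2=w/\sqrt{d_0}$. Therefore $Z_N\Rightarrow e^Y$ with $Y\sim\mathcal N(-\rho_L,2\rho_L)$.

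To compare $\mathcal L$ with $Z_N$, fix the spins and consider the unit vectors $U=\bigotimes_eq(\cdot-t_e)$ and $W=\bigotimes_eh_{t_e}$ in $L^2(\R^{MN})$. We apply the inequality $1-\prod_ec_e\le\sum_e(1-c_e)$, valid for $c_e\in[-1,1]$, to the inner products of the factors. It gives
\[
 \|U-W\|_2^2\le\sum_e\|q(\cdot-t_e)-h_{t_e}\|_2^2\le C^2\sum_et_e^6.
\]
Since $\|U^2-W^2\|_1\le\min\{2,2\|U-W\|_2\}$, we obtain
\[
 \E|\mathcal L-Z_N|\le\E_{\bs,\bt}\|U^2-W^2\|_1\le2\,\E_{\bs,\bt}\min\Big\{1,C\Big(\sum_et_e^6\Big)^{1/2}\Big\}.
\]
The right side tends to zero by \eqref{eq:sixth}. \qed

\section{Proof of Proposition \ref{prop:general}}\label{sec:prop-proof}

\subsection{The replica formula}

Fix $R>1$ with $\lambda R^2<w_c$. By \eqref{eq:sixth} and the hypothesis on $\theta_N$, there are a constant $C_0$ and a sequence $\delta_N\to0$ such that
\[
 \Omega_N^*=\Omega_N\cap\{|\theta_N-\theta|\le\delta_N\}\cap\Big\{\sum_et_e^6\le C_0/N\Big\}
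\]
has probability tending to one. On this event $\max_e|t_e|=O(N^{-1/6})$, and H\"older's inequality gives
\begin{equation}\label{eq:fourth}
 \sum_et_e^4\le(MN)^{1/3}(C_0/N)^{2/3}=O(1).
\end{equation}
Let $\E^*$ be the expectation over the spins conditioned on $\Omega_N^*$, and define
\[
 F_N(z)=\E^*\prod_ef(X_e,zt_e).
\]
By Assumption \ref{assum:weight}(b), for large $N$ this function is holomorphic on $|z|<2R$, and its supremum there has all moments. Its Taylor coefficients are real, and $F_N(0)=1$. By Assumption \ref{assum:weight}(a), the difference $Z_N-\Pp(\Omega_N^*)F_N(1)$ is nonnegative and has mean at most $1-\Pp(\Omega_N^*)$. It therefore suffices to prove that $F_N(1)\Rightarrow e^Y$.

For $|u|\le R^2$, so that $\lambda|u|<1$, define
\begin{equation}\label{eq:v}
 v(u)=-\frac12\log(1-\lambda^2u^2)+\Big(\gamma_2\theta^4-\frac{\lambda^2}2\Big)u^2
 =\gamma_2\theta^4u^2+\sum_{k\ge2}\frac{(\lambda u)^{2k}}{2k}.
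\end{equation}

\begin{lem}[Replica formula]\label{lem:replica}
Fix $r\ge1$, and let $D_r$ be the set of $(z_1,\dots,z_r)\in\C^r$ with $\max_i|z_i|\le R$ and $\sum_{i<j}|z_iz_j|\le R^2$. For large $N$, the expectation $\E\prod_iF_N(z_i)$ is bounded uniformly on $D_r$ and in $N$. At every point of $D_r$,
\[
 \E\prod_{i=1}^rF_N(z_i)\to\exp\left(\mu\sum_iz_i^4+\sum_{i<j}v(z_iz_j)\right).
\]
\end{lem}

\begin{proof}
The function $\Phi(y_1,\dots,y_r)=\log\E\prod_if(X,y_i)$ is holomorphic near $0\in\C^r$, and $\Phi(-y)=\Phi(y)$ by the symmetry of $X$ and $f$. Take $r$ independent replicas $(\bs^{(i)},\bt^{(i)})$, each conditioned on $\Omega_N^*$, and continue to write $\E^*$ for their expectation. Since the $X_e$ are independent, for large $N$ we have
\[
 \E\prod_iF_N(z_i)=\E^*e^{H_N},\qquad H_N=\sum_e\Phi\big(z_1t_e^{(1)},\dots,z_rt_e^{(r)}\big).
\]

\emph{Expansion of $\Phi$.} Assumption \ref{assum:weight} gives, for some constant $c$,
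\[
 \E f(X,y_1)f(X,y_2)=1+\gamma_1y_1y_2+\kappa(y_1^4+y_2^4)+\gamma_2y_1^2y_2^2+c(y_1^3y_2+y_1y_2^3)+O(|y|^6).
\]
As $f(x,0)=1$, the logarithm of this expression gives the coefficient in $\Phi$ of every monomial of degree at most four in at most two variables. Hence
\begin{equation}\label{eq:Phi}
 \Phi(y)=\gamma_1\sum_{i<j}y_iy_j+\kappa\sum_iy_i^4+\Big(\gamma_2-\frac{\gamma_1^2}2\Big)\sum_{i<j}y_i^2y_j^2+\Phi^\circ(y)+O(|y|^6),
\end{equation}
where $\Phi^\circ$ is a linear combination of quartic monomials, each containing some variable to the first power.

\emph{Summation over $e$.} Let $S_{ij}$ and $T_{ij}$ be the rescaled overlaps of replicas $i$ and $j$. Then $\sum_et_e^{(i)}t_e^{(j)}=\theta_N^{(i)}\theta_N^{(j)}S_{ij}T_{ij}$, so
\begin{equation}\label{eq:H}
 H_N=\gamma_1\sum_{i<j}z_iz_j\theta_N^{(i)}\theta_N^{(j)}S_{ij}T_{ij}+K_N,
\end{equation}
where $K_N$ collects the terms of degree at least four. The remainder in \eqref{eq:Phi} contributes $O(1/N)$ to $K_N$. Together with \eqref{eq:fourth}, this shows that $|K_N|\le C$, uniformly in $N$, in the replicas, and on $D_r$.

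The conditioning changes the law of the replicas by $o(1)$ in total variation, so we may ignore it when finding limits in law. By the law of large numbers,
\[
 \sum_et_e^{(i)}t_e^{(j)}t_e^{(k)}t_e^{(l)}\to\theta^4\,\E\big[\sigma_1^{(i)}\sigma_1^{(j)}\sigma_1^{(k)}\sigma_1^{(l)}\big]\,\E\big[\tau_1^{(i)}\tau_1^{(j)}\tau_1^{(k)}\tau_1^{(l)}\big]
\]
in probability. This limit is $\theta^4m_4n_4$ if the four indices agree, $\theta^4$ if they form two distinct pairs, and $0$ if some index occurs exactly once. Thus, in probability,
\[
 K_N\to K:=\mu\sum_iz_i^4+\Big(\gamma_2\theta^4-\frac{\lambda^2}2\Big)\sum_{i<j}z_i^2z_j^2.
\]
The products $\sigma_1^{(i)}\sigma_1^{(j)}$, $i<j$, are centered and orthonormal, and the same is true for $\bt$. By the central limit theorem, $(S_{ij},T_{ij})_{i<j}$ converges in law to a family $(\xi_{ij},\eta_{ij})_{i<j}$ of independent standard Gaussians. Therefore $H_N\Rightarrow\lambda\sum_{i<j}z_iz_j\xi_{ij}\eta_{ij}+K$.

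\emph{Uniform integrability.} Choose $b>1$ with $b\lambda R^2<w_c$. For large $N$ we have $b\gamma_1(\theta+\delta_N)^2R^2\le w_c$, so on $D_r$ equation \eqref{eq:H} yields
\[
 |e^{H_N}|^b\le C\exp\Big(w_c\max_{i<j}|S_{ij}T_{ij}|\Big)\le C\Big(1+\sum_{i<j}e^{w_c|S_{ij}T_{ij}|}\Big),
\]
where the maximum is zero if $r=1$. The right side has bounded $\E^*$-expectation, by the version of \eqref{eq:overlap} with $|ST|$. This proves the uniform bound and allows us to pass to the limit. Since $\E e^{u\xi\eta}=(1-u^2)^{-1/2}$ for complex $|u|<1$,
\[
 \E^*e^{H_N}\to e^K\prod_{i<j}(1-\lambda^2z_i^2z_j^2)^{-1/2},
\]
which is the claimed limit.
\end{proof}

\subsection{From replicas to the limiting law}

The next lemma does not refer to the model.

\begin{lem}\label{lem:law}
Let $R>1$. Let $F_N(z)=1+\sum_{k\ge1}c_{N,k}z^k$ be random functions with real coefficients, holomorphic near the disc $|z|\le R$, such that $\sup_{|z|\le R}|F_N(z)|$ has all moments for each $N$. Let $G(z)=\sum_{k\ge1}g_kz^k$, where the $g_k$ are independent real Gaussians, possibly degenerate, with $\sum_kR^k(\E g_k^2)^{1/2}<\infty$. Suppose that
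\begin{enumerate}
\item[(i)] $\sup_{|z|=R}\E|F_N(z)|^2=O(1)$;
\item[(ii)] for each $r\ge1$, $\E\prod_{i=1}^rF_N(z_i)\to\E\prod_{i=1}^re^{G(z_i)}$ pointwise and boundedly on the torus $|z_1|=\dots=|z_r|=1/r$.
\end{enumerate}
Then $F_N(1)\Rightarrow e^{G(1)}$.
\end{lem}

\begin{proof}
By Jensen's inequality and the hypothesis on $g_k$, the bound $\sum_kR^k|g_k|$ for $\sup_{|z|\le R}|G(z)|$ has all exponential moments. Write $e^{G(z)}=1+\sum_{k\ge1}c_kz^k$. Multiply both sides of (ii) by $\prod_iz_i^{-k_i-1}$ and integrate over the torus. Cauchy's formula, Fubini's theorem, and bounded convergence give
\begin{equation}\label{eq:coeff}
 \E[c_{N,k_1}\cdots c_{N,k_r}]\to\E[c_{k_1}\cdots c_{k_r}]\qquad\text{for all }r,k_1,\dots,k_r\ge1.
\end{equation}

Fix $n$. Each $c_k$ is $g_k$ plus a polynomial in $g_1,\dots,g_{k-1}$. Hence $(c_1,\dots,c_n)=P(g_1,\dots,g_n)$ for a polynomial bijection $P$ of $\R^n$ whose inverse is also polynomial. By \eqref{eq:coeff}, all mixed moments of $P^{-1}(c_{N,1},\dots,c_{N,n})$ converge to those of $(g_1,\dots,g_n)$. This vector is Gaussian, so the convergence holds in law. Applying $P$ and summing the coordinates, we get
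\[
 1+\sum_{k\le n}c_{N,k}\Rightarrow1+\sum_{k\le n}c_k.
\]

As $n\to\infty$, the right side tends to $e^{G(1)}$ almost surely. On the other hand, (i) and Cauchy's formula give $(\E c_{N,k}^2)^{1/2}\le CR^{-k}$. The left side is therefore within $CR^{-n}/(R-1)$ of $F_N(1)$ in $L^2$, uniformly for large $N$. Letting $N\to\infty$ and then $n\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
By \eqref{eq:v}, $v(u)=\sum_{k\ge1}v_ku^k$ with $v_k\ge0$ and $v_k=O(\lambda^k)$. With independent standard Gaussians $\xi_k$, put
\[
 G(z)=\mu z^4-\frac12v(z^2)+\sum_{k\ge1}\sqrt{v_k}\,\xi_kz^k.
\]
Since $\lambda R^2<1$, its coefficients satisfy the summability hypothesis of Lemma \ref{lem:law}. For $|z_i|\le R$,
\begin{align*}
 \E\prod_ie^{G(z_i)}&=\exp\left(\mu\sum_iz_i^4-\frac12\sum_iv(z_i^2)+\frac12\sum_{i,j}v(z_iz_j)\right)\\
 &=\exp\left(\mu\sum_iz_i^4+\sum_{i<j}v(z_iz_j)\right).
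\end{align*}
The torus $|z_i|=1/r$ lies in $D_r$, so Lemma \ref{lem:replica} gives (ii). If $|z|=R$, then $(z,\bar z)\in D_2$ and $|F_N(z)|^2=F_N(z)F_N(\bar z)$, so the same lemma gives (i). Hence $F_N(1)\Rightarrow e^{G(1)}$. Finally, $G(1)$ is Gaussian with mean $\mu-v(1)/2$ and variance $v(1)=V$.
\end{proof}

\begin{rmk}
The proof is unchanged if $f$ and the law of $X$ depend on $N$, provided that $\delta$, the moment bounds in Assumption \ref{assum:weight}(b), and $\gamma_1,\gamma_2,\kappa$ do not. Indeed, Cauchy's estimates then bound the coefficients of $\Phi^\circ$ and the remainder in \eqref{eq:Phi} uniformly in $N$. In particular, the law of $J_{11}$ in Theorem \ref{thm:free-energy} may vary with $N$ as long as $x_4$ stays fixed.
\end{rmk}

\section{Technical details}\label{sec:technical}

The two lemmas below are known. They serve only to verify Condition \ref{cond:prior} for the priors in Section \ref{sec:intro}. The first is a form of the sub-Gaussian method of \cite{PWBM}.

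\begin{lem}\label{lem:subgaussian}
If both priors are strictly sub-Gaussian, then every $w_c\in(0,1)$ is admissible.
\end{lem}

\begin{proof}
Choose $L>1$ with $w_cL<1$, and let $\Omega_N=\{\ell_\sigma^2\le L,\ \ell_\tau^2\le L\}$. Let $\xi$ be an independent standard Gaussian. For fixed $\bs$ with $\ell_\sigma^2\le L$,
\[
 \E_{\bs'}e^{w_cS^2/2}=\E_\xi\E_{\bs'}e^{\sqrt{w_c}\,\xi S}\le\E_\xi e^{w_cL\xi^2/2}=(1-w_cL)^{-1/2}.
\]
The same bound holds for $T$, and \eqref{eq:overlap} follows from $2ST\le S^2+T^2$.
\end{proof}

The second lemma combines an inequality of Newman \cite{New} with a theorem of P\'olya \cite{Pol}; see also \cite{NW}. The proof is the classical one.

\begin{lem}\label{lem:LY}
Let $\sigma_1$ be of Lee--Yang type, and suppose that $\Lambda$ is finite near $\beta^2/2$. Then the tilted prior is strictly sub-Gaussian.
\end{lem}

\begin{proof}
Let $Y$ be any nondegenerate variable of Lee--Yang type. Then $\phi(z)=\E e^{zY}$ is an entire function of $z^2$, of order at most one in that variable, with zeros $z^2=-y_j<0$. Hadamard's theorem gives
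\[
 \phi(z)=e^{bz^2}\prod_j(1+z^2/y_j)e^{-z^2/y_j},\qquad b=\E Y^2/2.
\]
Thus $\phi(x)\le e^{bx^2}$ for real $x$, so $Y$ divided by its standard deviation is strictly sub-Gaussian. It remains to show that the quadratic reweighting preserves the Lee--Yang type.

For real $x\ne0$, the inequality $\phi(x)\ge1$ reads $b\ge\sum_j\big(y_j^{-1}-x^{-2}\log(1+x^2/y_j)\big)$. The terms are nonnegative, so letting $x\to\infty$ gives $\sum_jy_j^{-1}\le b$. Hence $\phi(z)=e^{b'z^2}\prod_j(1+z^2/y_j)$ with $b'\ge0$. For fixed $\operatorname{Im}z$, the modulus of each nonconstant factor is a strictly increasing function of $|\operatorname{Re}z|$. Therefore, if $h>0$ and $\operatorname{Re}z\ne0$,
\[
 2\,\E[\cosh(hY)e^{zY}]=\phi(z+h)+\phi(z-h)\ne0.
\]
So reweighting by $\cosh(hx)$ preserves the Lee--Yang type.

Apply this $n$ times to $\sigma_1$ with $h=\beta/\sqrt n$. The weights $\cosh(\beta x/\sqrt n)^n$ are bounded by $e^{\beta^2x^2/2}$ and converge to it. By dominated convergence, the corresponding Laplace transforms converge locally uniformly to $\E e^{\beta^2\sigma_1^2/2+z\sigma_1}$. This limit is positive on the real axis, so by Hurwitz's theorem it has no zeros with $\operatorname{Re}z\ne0$. The reweighted law is symmetric, and it has a finite square-exponential moment because $\Lambda$ is finite beyond $\beta^2/2$. It is therefore of Lee--Yang type.
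\end{proof}

\end{document}
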